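# Dynamic k-Center: Optimal Approximation with Constant Recourse, and the Price of Speed

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic fully dynamic algorithm that maintains a (2+ε)-approximation for metric k-center while changing only a constant number of centers per update, amortized. The constant depends on ε alone. The ratio is optimal unless P = NP. The best previous ratios with constant recourse were 8 (randomized) and 24 (deterministic).

We then prove, unconditionally, that fast algorithms cannot do the same. Against an adaptive adversary, the approximation threshold for update time poly(k, log n) is exactly 4. We achieve 4+ε with constant recourse, and any ratio below 4 needs Ω(n) time per update, already for k = 3. Against an oblivious adversary, any ratio below 1+√5 needs Ω(k) recourse or Ω(n/k²) update time. So optimal ratio, optimal update time and low recourse cannot be achieved together.

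## 1. Introduction

### The model

A metric space (X,d) is fixed in advance. A set P ⊆ X of *active* points starts empty and undergoes insertions and deletions. It never has more than n points, and P_t is its value after update t. The algorithm learns the metric by querying distances between points that have been inserted. After update t it outputs a set C_t of at most k centers. As in [BEJM21],

cost(C) = max_{p∈P} d(p,C),  OPT = min { cost(C) : C ⊆ X, |C| ≤ k }.

The *recourse* of update t is |C_t \ C_{t−1}|. An *oblivious* adversary fixes the updates in advance. An *adaptive* adversary may choose each update after seeing the earlier outputs. We write Δ for the aspect ratio, and Õ hides factors polylogarithmic in n and Δ.

Our algorithms use only active points as centers. Their ratios therefore also hold if the optimum must use active centers. Our lower bounds let the algorithm use any point that was ever inserted.

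### Previous results

| Work | Ratio | Update time | O(1) recourse | Adversary |
|---|---|---|---|---|
| [CGS18] | 2+ε | Õ(k²) | | oblivious |
| [BEJM21, B+23] | 2+ε | Õ(k) | | oblivious |
| [FHW21] | 6+ε | Õ(k) | | adaptive |
| [Ban+25], in ℝ^D | 4+ε | Õ(k^{2.5}D) | | adaptive |
| [Ł+24] | 24 | poly(n) | worst case | deterministic |
| [FS25] | 50 | O(nk) | worst case | deterministic |
| [Bha+25] | 8 | Õ(n) | expected | oblivious |
| [Bha+25] | 20 | Õ(k) | expected amortized | oblivious |
| [GS26] | O(1) | Õ(k), worst case | worst case | adaptive |

Ratio 2−ε is NP-hard [HN79], and update time Ω(k) is necessary [BEJM21]. The algorithm of Bateni, Esfandiari, Jayaram and Mirrokni [BEJM21] is thus essentially optimal in ratio and time. However, it can replace all its centers after one update, and it needs an oblivious adversary. Every algorithm in the table that removes either limitation gives up the ratio 2.

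To our knowledge, it was open whether any of this loss is necessary. The adaptive lower bound of [B+23] does not settle the question, because its adversary may invent the metric in response to the algorithm's queries.

### Our results

Let 0 < ε ≤ 1/4 and R_ε = ε^{−2} log²(1/ε). The first theorem says that constant recourse by itself costs nothing in approximation.

**Theorem 1.** There is a deterministic fully dynamic (2+ε)-approximation for k-center with amortized recourse O(R_ε) and amortized update time O(R_ε n log n).

The same algorithm has fast implementations.

**Theorem 2.** For fixed ε, amortized recourse O(R_ε) can be achieved together with each of the following.

- (a) Ratio 4+ε and amortized update time O(k² log² n), against an adaptive adversary.
- (b) Ratio 6+ε and amortized update time O(k log³ n), against an adaptive adversary.
- (c) Ratio 4+ε and expected amortized update time Õ(k), against an oblivious adversary.

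Parts (a) and (b) hold with high probability on sequences of length poly(n), even if the adversary sees all past random bits.

The next two theorems show that speed has a price.

**Theorem 3.** Let k ≥ 3, let n ≥ 2k be sufficiently large, and let α < 4. Suppose that, against every adaptive adversary, an algorithm's outputs are all α-approximate with probability at least 0.99. Then some adaptive adversary forces it to make Ω(n²) distance queries in expectation during O(n) updates.

**Theorem 4.** Let k ≥ 20, n ≥ 3k² and α < 1+√5. Suppose that, on every fixed update sequence, each output of an algorithm is α-approximate with probability at least 0.9. Then on some fixed sequence its expected amortized recourse is Ω(k), or its expected amortized number of distance queries is Ω(n/k²).

Theorems 2(a) and 3 determine the adaptive approximation threshold for update time poly(k, log n): it is 4. Theorem 3 also separates the two adversaries exponentially on a fixed metric. For k = 3 and constant aspect ratio, a (2+ε)-approximation takes polylogarithmic update time against one and linear time against the other.

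Now consider the three goals of ratio 2+ε, update time Õ(k) and constant recourse. By [BEJM21] and Theorems 1 and 2, any two can be met together. By Theorem 4, all three cannot.

### What is not proved

Our upper bounds are amortized, so they do not subsume the worst-case bounds of [Ł+24, FS25, GS26]. We do not know whether k² can be reduced to k in Theorem 2(a). For fast oblivious algorithms with low recourse, a gap remains between 1+√5 and 4. The lower bounds use the definition of OPT above, in which optimal centers need not be active.

## 2. Constant recourse

For k = 1 any active point is a 2-approximation, so assume k ≥ 2. Let sep(C) be the smallest distance between two distinct points of C.

### 2.1 Far-point oracles

A *β-oracle* receives a set C ⊆ P with 1 ≤ |C| ≤ k < |P|. It returns a point y ∈ P whose distance f = d(y,C) satisfies

- **(O1)** cost(C) ≤ 5f;
- **(O2)** cost(C) ≤ f + β·OPT.

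An exact farthest point gives a 0-oracle. Successive answers of the oracle need not be related to each other.

**Proposition 5.** Given a β-oracle, one can deterministically maintain a (2(1+ε)² + β)-approximation. Over any T updates, the algorithm makes O(R_ε T) oracle calls and center changes, and spends O(R_ε T k log k) further time.

The basic move replaces one of two nearly closest centers by a far point. When no such move helps, we have the usual certificate of k+1 well-separated points [Gon85, HS86].

The difficulty is that a center may be replaced once at every distance scale, which would cost a factor log Δ. We avoid this by dividing time into phases, each involving few scales. Within a phase, replacements are confined to *marked* centers. The main lemma shows that few centers ever need to be marked.

### 2.2 The algorithm

The centers are stored in k *slots*, each marked or unmarked. Set f_0 = 0. Update t is processed as follows.

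If |P_t| ≤ k, set C = P_t and f_t = 0.

Otherwise, if the update deleted a center, call the oracle on the other k−1 centers, put its answer in the empty slot, and mark that slot. We call this a *refill*. Then, whether or not there was a refill, repeat the following steps.

1. Let y be the oracle's answer for C. Put f = d(y,C) and s = sep(C). If f ≤ (1+ε)²s, set f_t = f and stop.
2. **Swap.** If two centers are within distance (1+ε)s and at least one of their slots is marked, choose such a pair. Among its marked slots take the one filled most recently, and replace its center by y.
3. **Marking.** If there is no such pair, mark both slots of a closest pair of centers.

We call s the *scale* of the swap or marking.

**Phases.** Let L = 10⁴/ε. A phase that starts after update a ends with the first update t > a for which f_t ∉ [f_a/L, L f_a]. All marks are then erased, and the next phase starts. The first phase has a = 0.

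Let r_t be the cost of C_t on P_t. By (O1) and the stopping rule,

r_t ≤ 5f_t  and  sep(C_t) ≥ f_t/2.  (1)

Also, f_t > 0 exactly when |P_t| > k.

**Approximation.** When the loop stops, C ∪ {y} consists of k+1 active points at pairwise distances at least f/(1+ε)². Two of them share an optimal center, so f ≤ 2(1+ε)²·OPT. The claimed ratio follows from (O2).

### 2.3 The scales used by one update

**Lemma 6.** During the loop of update t, the value of s never decreases, and s ≥ f_{t−1}/5.

*Proof.* A swap adds a point at distance more than s from all other centers, so s does not decrease. If there is no refill, the initial value of s is at least f_{t−1}/2 by (1).

Suppose there is a refill. The last oracle answer of update t−1 was not a center, so it is still active. It is at distance at least f_{t−1} from the remaining centers. By (O1), the refill point is at distance at least f_{t−1}/5 from them. Together with (1), this gives the bound. ∎

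Call a swap or marking in update t *high* if its scale is at least 20f_{t−1}/ε, and *regular* otherwise.

**Lemma 7.** Each update has at most one high swap and at most one high marking.

*Proof.* Consider a high swap at scale s, and put r = r_{t−1}. By (1), r ≤ εs/4. Let Z consist of C_{t−1} and the point inserted by update t, if any. Then |Z| ≤ k+1, and each point of P_t can be assigned a *home* in Z within distance r.

The k current centers and y are at pairwise distances at least s > 2r. So they have distinct homes, and these homes exhaust Z. Every active point is therefore within 2r of one of these k+1 points.

The swap discards one of them, which is within (1+ε)s of a center that stays. The new cost is thus at most

2r + (1+ε)s ≤ (1+ε)²s.

The separation does not decrease, so the loop now stops.

Finally, a marking is always followed by a stop or by a swap at the same scale. Hence there is also at most one high marking. ∎

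### 2.4 Few centers are marked

Fix a phase that starts after update a. Let J be the total number of updates in this phase and the previous one.

If f_a = 0, then f_{t−1} = 0 for every update t of the phase, and there are no regular steps. So assume f_a > 0. Then a previous phase exists; say it starts after update a′.

By Lemma 6, all regular steps of the phase have scales in

[ f_a/(5L), 20L f_a/ε ).

Cover this range by B = O(ε^{−1} log(1/ε)) disjoint *bands* of the form [σ, (1+ε/2)σ).

We will use the following observation: **an unmarked slot has held the same point since the phase began.** Indeed, a refill marks its slot, and a swap changes only a marked slot.

**Lemma 8.** In each band, the phase has at most 2J+1 regular markings.

*Proof.* Let the band be [σ, (1+ε/2)σ). Let (u_1,v_1), …, (u_m,v_m) be the pairs of centers chosen by these markings, in order.

Both slots of a pair are unmarked just before it is chosen. So these 2m points are distinct, and all were centers from the start of the phase through the first of the m markings. Consequently they are at pairwise distances at least σ. Also, d(u_i,v_i) < (1+ε/2)σ for each i.

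We have f_a ∉ [f_{a′}/L, L f_{a′}], and L = 250·40/ε. So f_a and f_{a′} cannot both lie in (εσ/40, 250σ). Choose b ∈ {a,a′} with f_b outside this interval.

*Case 1: f_b ≥ 250σ.* By (1), the k points of C_b are at pairwise distances at least 125σ. Let t be the update containing the first of the m markings. All 2m points lie in C_{t−1}. By (1) and Lemma 6,

r_{t−1} ≤ 5f_{t−1} ≤ 25·(2σ) = 50σ.

At least k−J points of C_b belong to P_{t−1}. Map each to its nearest center in C_{t−1}. The images are at pairwise distances at least 25σ. So there are at least k−J distinct images, and each pair (u_i,v_i) contains at most one of them. Each pair thus contains one of the at most J other centers, and m ≤ J.

*Case 2: f_b ≤ εσ/40.* By (1), r_b ≤ εσ/8. Call the points of P_b *old*, and give each a *home* in C_b within distance εσ/8. Points with the same home are within εσ/4 of each other. Call all other points *new*. At most J new points are ever active between update b and the end of the phase.

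Consider the moment just before the m-th marking. The k centers are at pairwise distances at least σ. At least k−J of them are old, and these have distinct homes. So at most J points of C_b are *vacant*, meaning that they are not the home of a current center.

The old points among the u_i and v_i also have distinct homes. Therefore at most J pairs contain a point with a vacant home. At most J pairs contain a new point.

Suppose m > 2J+1. Then some pair (u_i,v_i) with i < m is of neither kind. Let u′ and v′ be the current centers with the same homes as u_i and v_i. They are distinct, and

d(u′,v′) ≤ εσ/4 + (1+ε/2)σ + εσ/4 = (1+ε)σ ≤ (1+ε)s,

where s is the current scale.

The slot of u′ is marked. Otherwise u′ would have occupied that slot throughout the phase. At the i-th marking it would then have been a center in a different slot from u_i, at distance at most εσ/4 from u_i. But the separation at that moment was at least σ.

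So (u′,v′) is eligible for a swap, and the algorithm would not have made the m-th marking. This contradiction gives m ≤ 2J+1. ∎

### 2.5 Proof of Proposition 5

A *stint* of a slot begins when the slot is refilled or is marked in step 3. It ends at the slot's next refill or at the end of the phase. Every swap belongs to a stint of the slot it changes.

By Lemmas 7 and 8, a phase has at most B(2J+1) + J markings. It has at most J refills. So it has O(BJ) stints.

Consider two consecutive swaps in one stint, at scales s and s′. The first installs a point y at distance more than (1+ε)²s from every center then present. The second removes y because of a center c with d(y,c) ≤ (1+ε)s′.

By the swap rule, the slot of c is unmarked or was filled before y was installed. In either case, c was present when y was installed. Hence

(1+ε)s′ ≥ d(y,c) > (1+ε)²s,

so s′ > (1+ε)s. A stint therefore has at most one regular swap in each band.

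Including the high steps, the phase has O(B²J) swaps and markings. This count applies to every prefix of the execution, so it also shows that the loop terminates. Each update contributes to J for at most two phases. The total over T updates is O(B²T) = O(R_ε T).

To implement the algorithm, keep one heap of all pairs of centers and another of the pairs with a marked slot, both keyed by distance. Changing a center or a mark costs O(k log k). Erasing a mark is charged to setting it. ∎

## 3. Implementing the oracle

We use one simple data structure. For an explicit set S ⊆ P, keep for each point of S a heap of its distances to C. Keep also a max-heap of the minima of these heaps. This maintains the point of S farthest from C. A center change costs O(|S| log n), and inserting or deleting a point of S costs O(k log n).

**Proof of Theorem 1.** Take S = P, which gives a 0-oracle. Apply Proposition 5 and rescale ε. ∎

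### 3.1 Layers

Parts (a) and (b) of Theorem 2 use successive sampling [MP04] with lazy rebuilding, as in [BCLP23]. Sampling from heavy clusters to obtain ratio 4 also appears in [Bia+24, Ban+25].

We maintain layers P = U_1 ⊇ U_2 ⊇ … ⊇ U_ℓ. An inserted point is added to every layer, and a deleted point is removed from every layer.

To *build* layer i, set n_i = |U_i|. If n_i ≤ 64k, set ℓ = i and stop. Otherwise do the following.

1. Draw M = 16k⌈c log n⌉ independent uniform samples from U_i, for a large constant c.
2. For each p ∈ U_i, let h(p) be its (M/16k)-th smallest distance to a sample.
3. Let U_{i+1} consist of the ⌈n_i/2⌉ points with largest h. Let ρ_i be the smallest value of h among them.
4. Build layer i+1.

With high probability, at build time every p ∈ U_i satisfies:

- **(H1)** At least n_i/(32k) points of U_i are at distance at most h(p) from p.
- **(H2)** At most n_i/(8k) points of U_i are at distance less than h(p) from p.

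To see this, let x_1 and x_2 be the smallest radii at which the closed ball around p contains a 1/(32k) fraction and a 1/(8k) fraction of U_i, respectively. By Chernoff bounds, fewer than M/16k samples are at distance less than x_1, and at least M/16k are at distance at most x_2. So x_1 ≤ h(p) ≤ x_2, which gives both statements.

Each layer has a *lifetime*. For i < ℓ it is ⌊n_i/(64k)⌋ in part (a) and ⌊n_i/64⌋ in part (b). For the last layer it is k. When the number of updates since a layer was built reaches its lifetime, we build it again, together with all later layers.

We always have n_{i+1} ≤ ⌈n_i/2⌉ + n_i/64 ≤ 0.6n_i. So ℓ = O(log n), and |U_ℓ| ≤ 65k. Building from layer i takes O(|U_i| k log n) time. Summing over the layers, the amortized cost is O(k² log² n) in part (a) and O(k log² n) in part (b).

Any p that is currently in U_i \ U_{i+1} was present when layer i was built, and had h(p) ≤ ρ_i.

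**Lemma 9.** Let i < ℓ and let Z ⊆ X have at most k points. Then at least n_i/4 current points of U_i are at distance at least ρ_i/2 from Z. In particular, ρ_i ≤ 2·OPT.

*Proof.* Let W be the set U_{i+1} as it was when layer i was built. Suppose an open ball of radius ρ_i/2 contains some q ∈ W. It then lies inside the open ball of radius h(q) around q. By (H2), it contains at most n_i/(8k) points of W.

So at least n_i/2 − n_i/8 points of W are at distance at least ρ_i/2 from Z. At most n_i/64 of them have been deleted. For the last statement, take Z to be an optimal solution. ∎

### 3.2 Proof of Theorem 2(a)

Given C, draw Θ(k log n) fresh uniform samples from each current U_i with i < ℓ. Among these samples and the points of U_ℓ, return the one farthest from C. Let f be its distance. This takes O(k² log² n) time.

Points of U_ℓ are within f of C. Consider p ∈ U_i \ U_{i+1}. By (H1) and the choice of lifetime, at least n_i/(64k) current points of U_i are within ρ_i of p. Since |U_i| ≤ 2n_i, one of them is sampled with high probability. Then d(p,C) ≤ f + ρ_i.

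Lemma 9 gives ρ_i ≤ 2·OPT. Applied with Z = C, it also shows that f ≥ ρ_i/2 with high probability. A union bound over p gives

cost(C) ≤ 3f  and  cost(C) ≤ f + 2·OPT.

So this is a 2-oracle.

Each probability estimate concerns samples drawn after the relevant sets were fixed. It therefore holds conditionally on the whole past, whatever the adversary has seen. While the oracle is correct, Proposition 5 bounds the number of calls by poly(n). A union bound and a rescaling of ε finish the proof. ∎

### 3.3 Proof of Theorem 2(b)

When layer i is built, group the points of U_i \ U_{i+1} by their nearest sample. Each group has diameter at most 2ρ_i. Let S contain U_ℓ and one active point from each nonempty group, so |S| = O(k log² n).

An update changes O(1) points of S, and rebuilding from layer i changes O(|U_i|). So maintaining the farthest point of S costs O(k log² n) amortized time per update and O(k log³ n) per center change.

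Given C, return the farthest point among S and Θ(log n) fresh samples from each layer. A point of U_i \ U_{i+1} is then within f + 2ρ_i of C. As before, ρ_i ≤ 2·OPT, and ρ_i ≤ 2f with high probability. Hence cost(C) ≤ 5f and cost(C) ≤ f + 4·OPT. Apply Proposition 5 with β = 4 and rescale ε. ∎

### 3.4 Proof of Theorem 2(c)

As in [BEJM21], assume known bounds r_min and r_max = Δ·r_min on the distances. We use the following result.

> **[BEJM21, Theorem 4 and its proof.]** Fix ρ > 0. Against an oblivious adversary, one can maintain a set I ⊆ P with pairwise distances greater than ρ such that either |I| = k+1, or |I| ≤ k and every active point is within ρ of I. The expected amortized update time is O(k log n + log² n), and the expected amortized number of changes to I is O(log n).

The last bound holds because a point enters I only through their Insert routine, which their proof shows is called O(log n) times per update in amortized expectation.

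Maintain such a set I_j for each ρ_j = (1+ε)^j r_min/2, from j = 0 up to the first ρ_j ≥ r_max. Let S be the union of these sets, and return the point of S farthest from C. The expected amortized cost is Õ(k) per update and per center change.

Let j be the least index with |I_j| ≤ k. Since |P| > k, we have j ≥ 1. The k+1 points of I_{j−1} are pairwise more than ρ_{j−1} apart. So any k centers leave one of them at distance more than ρ_{j−1}/2. Both f and OPT are therefore at least ρ_{j−1}/2.

Every active point is within ρ_j of I_j, so

cost(C) ≤ f + ρ_j ≤ f + 2(1+ε)·min(f, OPT).

This is a (2+2ε)-oracle. Apply Proposition 5 and rescale ε. ∎

## 4. Lower bounds

We will specify only the distances among points that can be inserted, and then use the following fact.

**Fact 10.** Every finite metric space can be extended so that each of its subsets of diameter at most 2r lies in a ball of radius r, for every r.

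*Proof.* For a subset Q of diameter 2r > 0, add a point z with d(z,y) = r + d(y,Q). We have |d(z,y) − d(z,y′)| ≤ d(y,y′), and

d(y,y′) ≤ d(y,Q) + 2r + d(y′,Q) = d(z,y) + d(z,y′).

So the result is a metric. Repeat for each subset of the original space. ∎

The added points are never inserted. Thus OPT ≤ r whenever P can be split into k sets of diameter at most 2r.

Both proofs compare a *base* metric with *variants* that change a few distances. With the same random bits, a run on a variant is identical to the run on the base metric unless the latter queries a changed distance.

### 4.1 Proof of Theorem 3

Choose m = Θ(n), divisible by 6, with 2m+k ≤ n. Put T = m/6.

**The base metric.** There are two groups, g = 1,2. Group g contains a set B_g of m points. It also contains a *probe* x(g,t,S) for every t ∈ {1,…,T} and S ⊆ B_g. Within a group:

- two points of B_g are at distance 2;
- x(g,t,S) is at distance 4 from each point of S and at distance 2 from each point of B_g \ S;
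- two probes are at distance 4.

There are also k−3 isolated points. All remaining distances are 10. This is a metric.

**The variants.** A variant is a triple (g,u,v) with v ∈ B_g and u ∈ B_g ∪ {1,…,T}.

- If u ∈ B_g \ {v}, it sets d(u,v) = 4.
- If u is a number t, it sets d(x(g,t,S),v) = 4 for all S.
- If u = v, it changes nothing.

There are 2(m+T)m = 7m²/3 variants, and each is a metric.

**The adversary.** Insert B_1, B_2 and the isolated points. Then play T rounds. In round t, let S_g be the set of points already deleted from B_g.

1. Insert x(1,t,S_1) and x(2,t,S_2), and look at the output.
2. Delete the two probes.
3. Delete the active output centers that lie in B_1 ∪ B_2, stopping after three.

This takes O(n) updates in total.

Whenever the adversary looks at the output, OPT ≤ 1 in the base metric and in every variant. Indeed, after setting aside the single point v, the active points of each group have diameter at most 2.

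**The run on the base metric.** With probability at least 0.99, all observed outputs have cost less than 4. Suppose this happens.

In each round, the isolated points use k−3 centers. At most three centers remain, and each group needs one. So some group g_t has exactly one center w_t.

This center is at distance less than 4 from its group's current probe. It is therefore either that probe or an active point of B_{g_t}. Put u_t = t in the first case and u_t = w_t in the second. The pairs (g_t,u_t) are distinct, because a center in B_{g_t} is deleted at the end of its round.

In round t, at least m−3T = m/2 points v ∈ B_{g_t} are active and different from w_t. For each of them, the same output has cost at least 4 in the variant (g_t,u_t,v). This gives at least Tm/2 = m²/12 distinct variants on which the outputs of this run would be wrong.

**Counting.** Let Q be the number of queries in the base run. A given distance is changed by at most two variants. So, for these random bits, the algorithm fails on at least m²/12 − 2Q variants.

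If E[Q] ≤ m²/100, the failure probability averaged over all variants is at least

(0.99·m²/12 − m²/50) / (7m²/3) > 0.02.

Then some fixed variant has failure probability above 0.01, a contradiction. Hence E[Q] > m²/100 = Ω(n²). ∎

### 4.2 Proof of Theorem 4

Let φ = (1+√5)/2, so that α < 2φ and 2φ² = 2+2φ.

**The base metric.** There are k−1 *rows*. Row i contains a set B_i of m = ⌊(n−k²)/(k−1)⌋ *permanent* points. Let B be their union, so |B| = Θ(n).

For each *epoch* τ = 1,…,|B| there is a grid G^τ of further points, with k−1 rows and k−3 columns. Its i-th row G_i^τ belongs to row i.

- Two points of row i are at distance 2 if both lie in B_i ∪ G_i^τ for some τ. Otherwise they are at distance 4.
- Two points of different rows are at distance 2φ if both are permanent, or if they lie in the same column of the same grid. Otherwise they are at distance 2+2φ.
- Two more points z_1, z_2 are at distance 100 from every other point.

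This is a metric. Any two-step path has length at least 4, and any two-step path between different rows has length at least 2+2φ.

**The variants.** For an epoch τ and a point o ∈ B_i, the variant (τ,o) sets the distance from o to each point of G_i^τ to 4. It is a metric for the same reason.

**The sequence.** Insert B. In epoch τ, insert G^τ, perform k² *toggles*, and delete G^τ. A toggle inserts z_1 and z_2, reaching the *high state*, and then deletes them, reaching the *low state*. An epoch has at most 6k² updates.

For an output during epoch τ, let N be its number of centers outside G^τ. All expectations below refer to the run on the base metric.

**In a high state, N is small.** The sets {z_1}, {z_2}, B and the k−3 columns each have diameter at most 2φ. So OPT ≤ φ, and an α-approximate output has cost less than 2φ² = 2+2φ.

Such an output contains z_1 and z_2. At most k−2 centers remain, so some row i contains no center. Each point of G_i^τ must then have a center in its own column of G^τ. Thus N ≤ 3. The output is α-approximate with probability at least 0.9, so

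E[N] ≤ 3 + 0.1k.  (2)

**In a low state, N is large unless there are many queries.** Call epoch τ *cheap* if the expected number of queries between G^τ and B is at most |B|/10. Fix a low state of a cheap epoch, and choose o ∈ B uniformly at random.

In the variant (τ,o), we have OPT ≤ 1: use {o} and the active parts of the k−1 rows without o. So with probability at least 0.9, the output has a center at distance less than 2φ < 4 from o. Such a center lies in the row of o and outside G^τ.

The base run queries a distance between o and G^τ with probability at most 0.1. Hence, with probability at least 0.8, the base run also has a center outside G^τ in the row of o. This row is uniform and independent of the base run. Therefore

E[N] ≥ 0.8(k−1).  (3)

**Conclusion.** Raising N requires adding centers. By (2) and (3), each toggle of a cheap epoch has expected recourse at least 0.7k − 3.8 ≥ k/2.

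The whole sequence has O(k²|B|) updates. If at least half of the epochs are cheap, the expected total recourse is Ω(k³|B|), which is Ω(k) per update. Otherwise the expected number of queries is Ω(|B|²), which is Ω(n/k²) per update. ∎
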